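\documentclass[12pt,reqno,oneside]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage{enumerate}
\usepackage[left=2.3cm,right=2.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}[1][x]{\,\mathrm{d}#1}
\DeclareMathOperator{\cu}{curl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Localizing fields by a surface current]{On localizing electromagnetic fields by means of a surface current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the time-harmonic anisotropic Maxwell system in a bounded Lipschitz domain. Harrach, Lin and Liu proved that inputs on any open part of the boundary can make the electromagnetic energy arbitrarily large in one region and arbitrarily small in another. We give a short proof of their theorem by testing the fields against a single current carried by a flat disc. The argument applies unique continuation once, and it needs neither boundary trace spaces nor Runge approximation. We also show that it extends to resonant wavenumbers.
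\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

A transmitter on the wall of a cavity may be asked to deliver energy to one region and to spare another. Harrach, Lin and Liu \cite{HLL}, motivated by communication, wireless charging and therapy, showed that Maxwell's equations put no bound on the contrast that can be achieved, provided that the region to be spared has connected complement. The purpose of this paper is to simplify the proof of that result.

Solutions of this kind were introduced for the conductivity equation by Gebauer \cite{Geb}, and they underlie the monotonicity method for inverse problems, cf.\ \cite{HU,HPS}. For electromagnetic waves we refer to \cite{Poh} for quantitative results, to \cite{AG} for scattering problems, and to \cite{GS} for the time domain.

Two proofs are given in \cite{HLL}. Both rest on the duality between approximation and unique continuation, which goes back to Lax \cite{Lax} and Malgrange \cite{Mal}, and both begin by computing the adjoint of a data-to-field operator on a tangential trace space. The first proof shows by unique continuation that two such operators are injective. It then applies unique continuation again and glues two adjoint solutions, in order to see that the ranges of the adjoints intersect trivially, and it ends with a range inclusion lemma from \cite{Geb}. The second proof establishes a Runge approximation theorem. To apply it, one enlarges the spared region to a Lipschitz set and finds, again by unique continuation, a nonzero solution in the target region.

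We keep the duality principle and change the source to which it is applied. A volume current in the target region may produce no field outside its support, so that further arguments are needed to find one that radiates. A current carried by a flat disc has no such defect. The disc does not disconnect the domain and has no volume. Hence unique continuation reaches almost every point around it, and a field that vanishes almost everywhere there cannot have a source on the disc. One explicit current and the Hahn--Banach theorem thus replace all of the steps listed above.

Sources on arcs and surfaces are a known tool in the detection of cracks for scalar equations, cf.\ \cite{BHP,DFS,GV}. In particular, Garde and Vogelius \cite[Section~5]{GV} combine layer potentials, unique continuation and jump relations to show that a crack is visible from the boundary. The use of a null set to turn the vanishing of a potential into the vanishing of its source is familiar from the duality proof of the Hartogs--Rosenthal theorem, cf.\ \cite[Chapter~II]{Gam}. Our contribution is the observation that an artificial disc gives the localization theorem directly, and that in the weak formulation no Green function or jump relation is needed for this.

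\subsection{Mathematical setup and statement of the main result}\label{sec:setup}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal $\nu$, and let $\Gamma\subseteq\partial\Omega$ be nonempty and relatively open. The permittivity and the permeability $\epsilon,\mu\in L^\infty(\Omega,\R^{3\times3})$ are subject to the following conditions.
\begin{itemize}
\item Symmetry and ellipticity: $\epsilon$ and $\mu$ are symmetric and uniformly positive definite.
\item Piecewise Lipschitz continuity: there are disjoint open sets $\Omega_1,\dots,\Omega_J\subseteq\Omega$ of class $C^0$, whose closures cover $\overline\Omega$, such that $(\epsilon,\mu)=(\epsilon_j,\mu_j)$ in $\Omega_j$. Here $\epsilon_j$ and $\mu_j$ are bounded, Lipschitz, symmetric and uniformly positive definite on $\R^3$.
\end{itemize}
An open set is of class $C^0$ if, near each boundary point and in suitable Cartesian coordinates, it is the subgraph of a continuous function. The term ``piecewise Lipschitz'' is not spelled out in \cite{HLL}, and we have taken pieces of class $C^0$ as in \cite{BCT}. The localization argument does not depend on this choice, see Remark~\ref{rem:class}.

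For a wavenumber $k>0$ we study the system
\begin{equation}\label{eq:Maxwell}
\begin{cases}
\nabla\times E-ik\mu H=0 & \text{ in }\Omega,\\
\nabla\times H+ik\epsilon E=0 & \text{ in }\Omega,\\
\nu\times E=f & \text{ on }\partial\Omega.
\end{cases}
\end{equation}
We call $k$ \emph{non-resonant} if for $f=0$ the only solution in $L^2(\Omega)^3\times L^2(\Omega)^3$ is zero. As the boundary is only Lipschitz, smooth data are understood to be tangential traces of smooth fields. That is, $f\in C_c^\infty(\Gamma)$ means that
\begin{equation}\label{eq:data}
f=\nu\times\Phi|_{\partial\Omega},\qquad\text{where }\ \Phi\in C_c^\infty(\R^3)^3\ \text{ and }\ \supp\Phi\cap\partial\Omega\subseteq\Gamma .
\end{equation}
Such data vanish outside $\Gamma$. For smooth $\Gamma$ they are exactly the smooth tangential fields with compact support in $\Gamma$.

\begin{thm}[{\cite[Theorem 1.1]{HLL}}]\label{thm:main}
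Let $\Omega$, $\Gamma$, $\epsilon$ and $\mu$ be as above, and let $k>0$ be non-resonant. Suppose that $D\subset\Omega$ is compact, that $\Omega\setminus D$ is connected, and that $M\subseteq\Omega$ is open and not contained in $D$. Then there are data $f^{(\ell)}\in C_c^\infty(\Gamma)$, $\ell\in\mathbb N$, and corresponding solutions $(E^{(\ell)},H^{(\ell)})\in L^2(\Omega)^3\times L^2(\Omega)^3$ of \eqref{eq:Maxwell} with
\[
\int_M\bigl(|E^{(\ell)}|^2+|H^{(\ell)}|^2\bigr)\dx\to\infty
\quad\text{and}\quad
\int_D\bigl(|E^{(\ell)}|^2+|H^{(\ell)}|^2\bigr)\dx\to0
\quad\text{as }\ell\to\infty .
\]
\end{thm}

We quote two results on the Maxwell system, on which the proofs in \cite{HLL} also rest: the Maxwell compactness property, and unique continuation for Lipschitz coefficients. No result of \cite{HLL} is used. Section~\ref{sec:Maxwell} states these two results and adapts them to our setting. Section~\ref{sec:loc} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:res} we remove the assumption that $k$ is non-resonant.

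\section{The anisotropic Maxwell system in weak form}\label{sec:Maxwell}

\subsection{Spaces and notation}

Since the coefficients are real, we can work with real electric fields, and from now on all spaces of electric fields are real. Let $H(\cu,\Omega)$ consist of the fields in $L^2(\Omega)^3$ whose curl is in $L^2(\Omega)^3$, and let $H_0=H_0(\cu,\Omega)$ be the closure of $C_c^\infty(\Omega)^3$ in this space. Fields in $H_0$ have zero tangential trace, and their extensions by zero belong to $H(\cu,\R^3)$. On $H(\cu,\Omega)$ we use the seminorms and the bounded symmetric bilinear form
\begin{align*}
\norm{F}_O^2&:=\int_O\bigl(|F|^2+|\nabla\times F|^2\bigr)\dx\qquad (O\subseteq\Omega\text{ measurable}),\\
a(E,F)&:=\int_\Omega\bigl(\mu^{-1}(\nabla\times E)\cdot(\nabla\times F)-k^2\epsilon E\cdot F\bigr)\dx .
\end{align*}
With $H=(ik)^{-1}\mu^{-1}\nabla\times E$, the differential equations in \eqref{eq:Maxwell} become
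\begin{equation}\label{eq:curlcurl}
\nabla\times(\mu^{-1}\nabla\times E)-k^2\epsilon E=0 .
\end{equation}
Accordingly, we put
\begin{align*}
X&:=H_0+\{\Phi|_\Omega:\ \Phi\text{ as in \eqref{eq:data}}\},\\
V&:=\{E\in X:\ a(E,F)=0\text{ for all }F\in H_0\}.
\end{align*}
Every $E\in V$ gives a solution $(E,H)$ of \eqref{eq:Maxwell} with $f\in C_c^\infty(\Gamma)$. Its energy $\int_O(|E|^2+|H|^2)\dx$ is comparable to $\norm{E}_O^2$, with constants that depend only on $k$ and $\mu$.

\subsection{Solvability}

We use the Maxwell compactness property of Weber \cite{Web} and Picard \cite{Pic}, see also \cite{BPS}: \emph{if $\Omega$ is a bounded Lipschitz domain and $\epsilon\in L^\infty(\Omega,\R^{3\times3})$ is symmetric and uniformly positive definite, then $\{E\in H_0:\nabla\cdot(\epsilon E)=0\}$ embeds compactly into $L^2(\Omega)^3$.} The following consequence is standard.

\begin{lem}\label{lem:solve}
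Let $k$ be non-resonant. For every bounded linear functional $g$ on $H_0$ there is $w\in H_0$ with $a(w,\cdot)=g$ on $H_0$. Moreover, $X=H_0+V$.
\end{lem}

\begin{proof}
Give $H_0$ an equivalent inner product, and define a bounded self-adjoint operator $K$ on it, by
\[
\langle E,F\rangle:=\int_\Omega\bigl(\mu^{-1}(\nabla\times E)\cdot(\nabla\times F)+\epsilon E\cdot F\bigr)\dx,
\qquad
\langle KE,F\rangle:=\int_\Omega\epsilon E\cdot F\dx .
\]
Then $a(E,F)=\langle AE,F\rangle$ with $A:=I-(1+k^2)K$. On $Y:=\{E\in H_0:\nabla\times E=0\}$ we have $K=I$, so $K$ also preserves $Y^\perp$. As $Y$ contains $\nabla C_c^\infty(\Omega)$, all $E\in Y^\perp$ satisfy $\nabla\cdot(\epsilon E)=0$. Since $\norm{KE}_\Omega\le C\norm{E}_{L^2(\Omega)}$, it follows that $K$ is compact on $Y^\perp$. Thus $A$ equals $-k^2I$ on $Y$ and is a compact perturbation of $I$ on $Y^\perp$, so it is a Fredholm operator of index zero. By non-resonance it is injective, and hence onto.

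Given $F\in X$, choose $w\in H_0$ with $a(w,\cdot)=a(F,\cdot)$ on $H_0$. Then $F-w\in V$.
\end{proof}

\subsection{Unique continuation}

We use the theorem of Nguyen and Wang \cite{NW}, see also \cite[Section~2]{BCT}: \emph{if $\epsilon$ and $\mu$ are real, bounded, Lipschitz, symmetric and uniformly positive definite in a connected open set, then an $H_{\mathrm{loc}}(\cu)$ solution of \eqref{eq:curlcurl} in this set that vanishes on a nonempty open subset vanishes identically.}

To cross interfaces we borrow a device of Ball, Capdeboscq and Tsering Xiao \cite{BCT}: the coefficients may be changed wherever the solution is zero. We extend $\epsilon$ and $\mu$ by the identity matrix to $\Omega_0:=\R^3\setminus\overline\Omega$, which is one more piece of class $C^0$.

\begin{lem}\label{lem:ucp}
Let $G\subseteq\R^3$ be open and connected, and let $w\in H(\cu,G)$ solve \eqref{eq:curlcurl} in $G$. If $w$ vanishes on a nonempty open subset, then $w=0$ in $G$.
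\end{lem}

\begin{proof}
Let $Z$ be the support of $w$ and $\Sigma$ the boundary of $Z$, both relative to $G$. It suffices to show that $\Sigma$ is empty. The theorem of Nguyen and Wang, applied in small balls, shows that $\Sigma$ meets none of $\Omega_0,\dots,\Omega_J$.

If $\Sigma\ne\emptyset$, choose $x\in\Sigma$ lying on as few of the closed sets $\partial\Omega_0,\dots,\partial\Omega_J$ as possible. All nearby points of $\Sigma$ then lie on exactly the same ones. These boundaries are null sets, so $x$ is in the closure of $Z\cap\Omega_j$ for some $j$, and thus $x\in\partial\Omega_j$. Write $\Omega_j$ near $x=0$ as $\{y_3<h(y')\}$, and let $N:=\{|y'|<\delta,\ |y_3-h(y')|<\delta\}$, with $\delta$ so small that $N\subseteq G$ and $\Sigma\cap N\subseteq\partial\Omega_j$.

The sets $N\cap\Omega_j$ and $N\setminus\overline{\Omega_j}$ are connected and miss $\Sigma$, so each is contained in $Z$ or disjoint from it. The first is contained in $Z$ by the choice of $j$. The second is therefore disjoint from $Z$, since otherwise $x$ would be an interior point of $Z$. Hence $w$ solves \eqref{eq:curlcurl} in all of $N$ with the Lipschitz coefficients $\epsilon_j,\mu_j$, and it vanishes on $N\setminus\overline{\Omega_j}$. Thus $w=0$ in $N$, which contradicts $x\in Z$.
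\end{proof}

\section{Localized electromagnetic fields}\label{sec:loc}

We now prove the main result. If the energy in $D$ controlled the energy in $M$, then the effect on $\Gamma$ of a surface current in $M$ could be cancelled by a source in $D$. Unique continuation shows that this is impossible.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that there is no constant $C$ with
\begin{equation}\label{eq:bound}
\norm{E}_M\le C\norm{E}_D\qquad\text{for all }E\in V .
\end{equation}
Indeed, we can then pick $E^{(\ell)}\in V$ with $\norm{E^{(\ell)}}_M>\ell^2\norm{E^{(\ell)}}_D$ and scale it so that $\norm{E^{(\ell)}}_M=\ell$, which gives $\norm{E^{(\ell)}}_D<1/\ell$.

\smallskip
\emph{Step 1: The surface current.} After a translation, the open set $M\setminus D$ contains a ball $B=\{|x|<2r\}$. Let $S:=\{|x|\le r,\ x_3=0\}$, and fix a real $\varphi\in C_c^\infty(\{|x|<r\})$ with $\varphi(0)\neq0$. With the standard basis $e_1,e_2,e_3$, define
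\[
\lambda(F):=\int_{B\cap\{x_3<0\}}e_2\cdot\nabla\times(\varphi F)\dx,\qquad F\in H(\cu,\Omega).
\]
The product rule gives $|\lambda(F)|\le C_\varphi\norm{F}_M$. The integrand is $\partial_3(\varphi F_1)-\partial_1(\varphi F_3)$, so that
\begin{equation}\label{eq:sheet}
\lambda(F)=\int_S\varphi F_1\dx[x_1]\dx[x_2]\qquad\text{for smooth }F .
\end{equation}

\smallskip
\emph{Step 2: A cancelling source in $D$.} Assume \eqref{eq:bound}. By the Hahn--Banach theorem, $\lambda|_V$ extends to a linear functional $m$ on $H(\cu,\Omega)$ with $|m(F)|\le C_\varphi C\norm{F}_D$. Lemma~\ref{lem:solve} provides $w\in H_0$ such that
\begin{equation}\label{eq:w}
a(w,F)=\lambda(F)-m(F)
\end{equation}
for all $F\in H_0$. For $F\in V$ both sides are zero. Hence \eqref{eq:w} holds for all $F\in H_0+V=X$.

\smallskip
\emph{Step 3: Unique continuation.} Let $U$ be an open ball centred on $\Gamma$, so small that $U\cap\partial\Omega\subseteq\Gamma$ and that $U$ misses $D\cup S$. The open set
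\[
G:=(\Omega\cup U)\setminus(D\cup S)
\]
is connected. Indeed, a locally constant function on $G$ is constant on the connected set $B\setminus S$, and so it extends to a locally constant function on the connected set $(\Omega\setminus D)\cup U$.

For $F\in C_c^\infty(G)^3$ we have $F|_\Omega\in X$, and the right-hand side of \eqref{eq:w} is zero, because $F$ vanishes near $D\cup S$. Thus $w$, extended by zero, solves \eqref{eq:curlcurl} in $G$. It vanishes on the nonempty open set $U\setminus\overline\Omega$, and hence on $G$ by Lemma~\ref{lem:ucp}. Since $S$ is a null set, $w=0$ almost everywhere in $B$. Taking $F=\varphi e_1$ in \eqref{eq:w} and \eqref{eq:sheet}, we obtain the contradiction
\[
0=a(w,\varphi e_1)=\lambda(\varphi e_1)=\int_S\varphi^2\dx[x_1]\dx[x_2]>0 .\qedhere
\]
\end{proof}

\begin{rem}\label{rem:class}
\begin{enumerate}[(a)]
\item The regularity of the medium was used only for unique continuation in $G$. The extension across $\Gamma$ is the one in \cite[proof of Theorem~2.2(b)]{HLL}, where the same property of the extended medium is invoked for the complement of a general non-separating closed set. Our proof therefore applies unchanged to any other notion of piecewise Lipschitz continuity for which that step is valid. See \cite{BCT,LRX} for unique continuation with more general partitions.
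\item Since $G$ does not meet $D$, no Lipschitz continuity is needed inside $D$. There it is enough that $\epsilon$ and $\mu$ are bounded, measurable, symmetric and uniformly positive definite.
\end{enumerate}
\end{rem}

\section{Localized fields at resonant wavenumbers}\label{sec:res}

The proof above works with the space $V$ of solutions and never refers to a solution operator. This leads to the following extension.

\begin{thm}\label{thm:res}
The conclusion of Theorem~\ref{thm:main} holds for every $k>0$. For resonant $k$, the pair $(E^{(\ell)},H^{(\ell)})$ is a suitably chosen solution with the data $f^{(\ell)}$.
\end{thm}

\begin{proof}
Non-resonance was used only in Step~2. There we had a bounded functional $g=\lambda-m$ vanishing on $V$, and we needed $w\in H_0$ with $a(w,\cdot)=g$ on $X$.

For every $k>0$, the operator $A$ in the proof of Lemma~\ref{lem:solve} is self-adjoint and Fredholm. Hence $\ker A=V\cap H_0$ has a finite basis $n_1,\dots,n_d$, and every bounded functional on $H_0$ that vanishes on $\ker A$ is of the form $a(v,\cdot)$ with $v\in H_0$. In particular, there is $w_0\in H_0$ such that $g_0:=g-a(w_0,\cdot)$ vanishes on $H_0$. It also vanishes on $V$.

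If $F\in X$ satisfies $a(n_i,F)=0$ for all $i$, then $a(F,\cdot)=a(v,\cdot)$ on $H_0$ for some $v\in H_0$. This gives $F\in H_0+V$, and so $g_0(F)=0$. By linear algebra, $g_0=\sum_ic_i\,a(n_i,\cdot)$ on $X$ for some $c_i\in\R$, and we may take $w:=w_0+\sum_ic_in_i$.
\end{proof}

\end{document}
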